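\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,mathtools}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\Res{Res}
\DeclareMathOperator\Irr{Irr}
\DeclareMathOperator\Gal{Gal}
\DeclareMathOperator\Tr{Trans}
\DeclareMathOperator\tr{tr}
\DeclareMathOperator\GL{GL}
\DeclareMathOperator\PGL{PGL}
\DeclareMathOperator\SL{SL}
\DeclareMathOperator\SO{SO}
\DeclareMathOperator\PSO{PSO}
\DeclareMathOperator\Spin{Spin}
\DeclareMathOperator\EP{EP}
\newcommand\mathdef{\textsf}
\newcommand\wh{\widehat}
\newcommand\wt{\widetilde}
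\newcommand\ad{\mathrm{ad}}
\newcommand\sco{\mathrm{sc}}
\newcommand\der{\mathrm{der}}
\newcommand\C{\mathbb C}
\newcommand\Z{\mathbb Z}
\newcommand\bG{\mathbf G}
\newcommand\bH{\mathbf H}
\newcommand\bM{\mathbf M}
\newcommand\bphi{\boldsymbol\varphi}

\title{Automatic functoriality and rigid local Langlands correspondences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Over any nonarchimedean local field, we deduce the rigid refined local Langlands correspondence for all connected reductive groups, with its endoscopic character identities, from the correspondence for pure inner twists of groups with connected center. The earlier reductions of Kaletha and Dillery assume functoriality along central morphisms. We do not assume it, and we obtain it, with the conjectured multiplicities, as part of the conclusion. The method is to apply the character identities to a fiber product of the given group with two general linear groups. Connectedness of the center is essential: if an isocrystal correspondence exists for all groups over a $p$-adic field, then there is one that does not extend to a rigid correspondence.
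\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Motivation}
This paper removes the functoriality hypothesis from the reduction of the rigid refined local Langlands correspondence (LLC) to groups with connected center.

Let $G$ be a quasi-split connected reductive group over a nonarchimedean local field $F$. For each rigid inner twist $x$ of $G$, with underlying group $G_x$, the \mathdef{rigid refined LLC} of \cite{Kal16b,Dil23a} predicts a bijection
\[(\varphi,\rho)\longmapsto\pi(\varphi,\rho)\]
onto the tempered dual of $G_x(F)$, satisfying the endoscopic character identities. Here $\varphi$ is a tempered $L$-parameter, and $\rho$ is an irreducible representation of $\pi_0(S_\varphi^+)$ whose central character is prescribed by $x$. There are variants in which $x$ is a pure inner twist \cite{Vog93} or a basic isocrystal \cite[Conjecture F]{Kal16a}. In general they miss some inner forms.

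Kaletha \cite{Kal18}, for $p$-adic $F$, and Dillery \cite{Dil23b}, for all $F$, obtain the rigid correspondence for every group from the rigid or isocrystal correspondence for groups with connected center. Both need a further conjecture, which relates the correspondences for different groups (\cite[\S5.2]{Kal18}, \cite[\S3.3]{Dil23b}). It is weakened, but not removed, in \cite[\S6.3]{Dil23b} by assuming compatibility with the Fargues--Scholze parameters, and it is still recorded as an assumption in the recent paper \cite{DE26}. Its strongest form is as follows. Call $\eta\colon G_1\to G_2$ a \mathdef{central morphism} if it has central kernel and its image contains $G_{2,\der}$. A correspondence is \mathdef{functorial} if, for every such $\eta$ and every twist $x$ of $G_1$,
\begin{equation}\label{func}
\pi(\varphi,\rho_2)\circ\eta\;\cong\bigoplus_{\rho_1\in\Irr(\eta^*\varphi,x)}\pi(\eta^*\varphi,\rho_1)^{\oplus[\rho_1\circ\wh\eta\,:\,\rho_2]}
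\qquad(\rho_2\in\Irr(\varphi,\eta x)),
\end{equation}
where $\eta^*\varphi={}^L\eta\circ\varphi$ and the brackets denote a multiplicity. This refines a desideratum of Borel \cite[\S10.3]{Bor79}. It is conjectured in \cite[Conjecture 2]{Sol20} and \cite[Conjecture 2.15]{Kal23}, and has been studied for several explicit constructions \cite{Sol20,BM21}.

Write $S\Theta_\varphi$ for the stable character of $\varphi$. Our main result is:

\begin{theorem}\label{main}
Let $F$ be any nonarchimedean local field. Suppose we are given a correspondence, in the sense of Definition \ref{corr}, for the pure inner twists of all quasi-split groups with connected center.
\begin{enumerate}
\item There is a unique rigid refined LLC for all quasi-split groups which satisfies the endoscopic character identities, is functorial, and has the given stable characters on every group whose center is an induced torus.
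\item It agrees with the given correspondence on all split groups with connected center, and more generally whenever the maximal torus of a Borel subgroup is neutral (Definition \ref{neutraldef}).
\item It agrees with the given correspondence on all groups with connected center if and only if, for all such $G$ and all tori $T$,
\begin{equation}\label{prod}
S\Theta^{G\times T}_{(\varphi,1)}(g,t)=S\Theta^G_\varphi(g).
\end{equation}
\end{enumerate}
\end{theorem}

Rigid and isocrystal correspondences both restrict to pure twists. So part (1) gives the reduction of \cite{Kal18,Dil23b} without its functoriality hypothesis and with a stronger conclusion. By part (3), that hypothesis is automatic for the given correspondence as soon as it holds for the projections $G\times T\to G$.

We assume the character identities for matching test functions, as in \cite[\S6.1]{Dil23b}, and we prove them at strongly regular elements, as in \cite[\S4.2]{Dil23b}. In characteristic zero the two forms are equivalent. In positive characteristic see Remark \ref{forms}.

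One could hope for more: that any isocrystal correspondence for all groups extends, as it stands, to a rigid one, or that \eqref{prod} is automatic as well. Neither is true.

\begin{theorem}\label{sharp}\leavevmode
\begin{enumerate}
\item Let $F$ be $p$-adic. If there is an isocrystal correspondence for all groups, then there is one whose stable characters are not those of any rigid correspondence.
\item Let the residue field of $F$ have order $\equiv3\pmod4$. If there is a correspondence as in the hypothesis of Theorem \ref{main}, then there is one for which \eqref{prod} fails.
\end{enumerate}
\end{theorem}

Once parameters are known to be compatible with $\eta$, formulas like \eqref{func} can be derived from other expected properties of the LLC; see \cite{Xu16,Cho19} for results of this kind. The difficulty is the compatibility of the parameters themselves. The character identities give it at once for central extensions by induced tori. But the transition maps in Dillery's projective systems are pullbacks of norm maps, whose kernels are not induced and which are not surjective on $F$-points.

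Our new ingredient treats such a pullback $G_E\to G$ along a cyclic norm map of degree $n$. We glue two copies of $\GL_n$ to $G$. Up to harmless toral factors, the resulting group has $G$ as a Levi subgroup and $G_E$ as an endoscopic group, and a single $L$-packet on it is a transfer from both. A positivity argument then identifies the stable characters of $G$ and $G_E$. With one copy of $\GL_n$ this would be the twisted endoscopy of \cite{LL79,Kaz84}, which is not part of our hypothesis. The second copy cancels the twist.

Several other tools are borrowed. Embeddings built from norm maps go back to Kottwitz and are developed in \cite{Kal18,Dil23b}, as is the change of rigidification. The alcove argument in Lemma \ref{alcove} is due to Langlands \cite{Lan79}.

\subsection{Overview}
In \S\ref{prelim} we recall transfer factors and define correspondences. The core of the paper is \S\ref{stable}, which compares stable characters along central morphisms. In \S\ref{endo} we define stable characters for all groups and show that, for enough groups, they are the ones occurring in the given character identities. Theorem \ref{main} is proved in \S\ref{constr}; no limit of correspondences is needed. In \S\ref{iso} we return to isocrystals and prove Theorem \ref{sharp}. Appendix \ref{app} is needed only in positive characteristic.

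\subsection{Notation and terminology}
We write $\Gamma$ and $W_F$ for the absolute Galois group and the Weil group of $F$. Unless we say otherwise, a \mathdef{group} is a quasi-split connected reductive $F$-group, and it has \mathdef{connected center} if its scheme-theoretic center $Z(G)$ is a torus. An \mathdef{embedding} is a central morphism that is a closed immersion. Parameters are tempered, and cocycles of $W_F$ are bounded. A Whittaker datum is fixed for the group under discussion and carried along central morphisms.

For $L/F$ finite and separable put $R_L=\Res_{L/F}\mathbb G_m$. A torus is \mathdef{induced} if it is a product of tori $R_L$. An extension of induced tori splits, and a surjection with induced kernel is surjective on $F$-points. We denote by $T_G$ the maximal torus of a Borel subgroup of $G$. The corresponding tori $T_\sco\subset G_\sco$ and $T_\ad\subset G_\ad$ are induced.

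If $G\to C$ is a homomorphism to a torus and $a\in Z^1(W_F,\wh C)$, then $a\varphi$ is the twist of $\varphi$ by $a$. We write $\chi_a$ for the corresponding character of $C(F)$ and for its pullbacks.

\section{Preliminaries}\label{prelim}

\subsection{Central morphisms}
Let $\eta\colon G_1\to G_2$ be a central morphism. The following facts are standard, and the last two apply to inner forms as well.
\begin{enumerate}
\item[(R1)] If $\eta$ is an embedding with cokernel $C$, every parameter of $G_1$ lifts to $G_2$, and two lifts differ by an element of $Z^1(W_F,\wh C)$ (\cite[Th\'eor\`eme 8.1]{Lab85}; cf.\ \cite[\S3.2]{Dil23b}).
\item[(R2)] If $\pi$ is irreducible and tempered, $\pi\circ\eta$ is a finite direct sum of irreducible tempered representations. If $\eta$ is an embedding, every irreducible tempered representation of $G_1(F)$ occurs in this way \cite{Sil79,Hen01}. Moreover, for an embedding and irreducible tempered $\pi,\pi'$, the dimension of $\Hom_{G_1(F)}(\pi,\pi')$ is the number of unitary characters $\chi$ of $G_2(F)/G_1(F)$ with $\pi\otimes\chi\cong\pi'$. Indeed, this abelian group acts unitarily on the Hom space, and Schur's lemma computes the eigenspaces.
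\item[(R3)] The character $\Theta_\pi$ is a locally constant function on the regular semisimple set, and $\Theta_{\pi\circ\eta}=\Theta_\pi\circ\eta$. Indeed, in any characteristic $\Theta_\pi(\gamma)$ is the trace of the finite rank operator obtained by averaging $\pi(k\gamma k^{-1})$ over a special maximal compact subgroup (\cite{HC81}, \cite[Appendix B]{AD04}). A further average over a larger compact group does not change this trace.
\end{enumerate}
By local constancy, identities between character functions can be checked on a dense set.

\subsection{Twists and transfer factors}
A \mathdef{twist} $x$ of $G$ is a $Z$-rigid inner twist for some finite central $Z\subset G$, which is part of the datum \cite{Kal16b,Dil23a}. It is \mathdef{pure} if $Z=1$. Let $S_\varphi$ be the centralizer of $\varphi$ in $\wh G$. Let $S_\varphi^+$ and $Z(\wh{G/Z})^+$ be the preimages of $S_\varphi$ and $Z(\wh G)^\Gamma$ in $\wh{G/Z}$. The twist determines a character $\langle x,-\rangle$ of $\pi_0(Z(\wh{G/Z})^+)$, and $\Irr(\varphi,x)$ is the set of irreducible representations of $\pi_0(S_\varphi^+)$ on which that group acts by $\langle x,-\rangle$. A central morphism $\eta$ takes $x$ to an $\eta(Z)$-rigid twist $\eta x$, with $\langle\eta x,-\rangle=\langle x,\wh\eta(-)\rangle$. For an embedding we write $x$ for $\eta x$.

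A semisimple $\dot s\in S_\varphi^+$ with image $s\in S_\varphi$ gives a refined endoscopic datum, with $\wh H=Z_{\wh G}(s)^\circ$ and $\mathcal H=\wh H\varphi(W_F)$. A \mathdef{$z$-pair} $\mathfrak z=(H_1,\xi_1)$ consists of a $z$-extension $H_1\to H$ and an $L$-embedding $\xi_1\colon\mathcal H\to{}^LH_1$ that extends $\wh H\to\wh H_1$ and preserves boundedness. Put $\varphi_{\mathfrak z}=\xi_1\circ\varphi$. Let $\Delta'$ be the normalized transfer factor of \cite[\S5.3]{Kal16b} and \cite[\S7]{Dil23a}, and abbreviate $\Delta=\Delta'\Delta_{IV}^{-2}$. For a function $\Phi$ on $H_1(F)$ and strongly regular $\delta\in G_x(F)$ set
\[\Tr(\Phi)(\delta)=\sum_\gamma\Delta(\gamma_1,\delta)\Phi(\gamma_1).\]
The sum is over the stable classes $\gamma$ in $H(F)$ related to $\delta$, and $\gamma_1\in H_1(F)$ lifts a representative. Use of this notation includes the assertion that the summand does not depend on $\gamma_1$.

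We need the following standard properties (\cite{LS87,KS99} and the references just given).
\begin{enumerate}
\item[(T1)] Passing to a $z$-extension that dominates $H_1$ pulls back $\Delta$. Replacing $\xi_1$ by $a\xi_1$, for $a\in Z^1(W_F,Z(\wh H_1))$, multiplies $\Delta$ by $\chi_a(\gamma_1)^{-1}$. If $\dot s$ and $x$ are trivial and $\xi_1$ is dual to $H_1\to G$, then $\Delta=1$ on related pairs.
\item[(T2)] $\Delta$ is invariant under isomorphisms of the data and multiplicative in direct products. Multiplying $\dot s$ by $z\in Z(\wh{G/Z})^+$ multiplies $\Delta$ by $\langle x,z\rangle$.
\item[(T3)] For $k\in G_{x,\ad}(F)$ we have $\Delta(\gamma_1,k\delta k^{-1})=\kappa(k)\Delta(\gamma_1,\delta)$, for a character $\kappa$ that depends only on the endoscopic datum.
\item[(T4)] If $x$ is trivial and $H=T_G$ with its standard $L$-embedding, then $\Tr(\chi)$ is the character of the normalized principal series induced from $\chi$.
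\item[(T5)] Let $\eta\colon G_1\to G_2$ be a central morphism and $(\varphi,\dot s)$ a pair for $G_2$. There is a central morphism from the endoscopic group of $(\eta^*\varphi,\wh\eta\dot s)$ to that of $(\varphi,\dot s)$. A $z$-pair pulls back along it, after a further $z$-extension. The morphism induces a bijection between the stable classes related to $\delta$ and those related to $\eta(\delta)$, and this bijection preserves $\Delta$.
\item[(T6)] Let $x,x'$ be $Z$-rigid twists with the same underlying inner twist. There is a character $\lambda$ of $\pi_0(S_\varphi^+)$, compatible with conjugation of $\varphi$, such that $\Irr(\varphi,x')=\lambda\otimes\Irr(\varphi,x)$ and $\Delta_{x'}=\lambda(\dot s)\Delta_x$.
\end{enumerate}
Property (T6) is proved in \cite[Lemmas 6.2, 6.3]{Kal18} and \cite[\S\S5, 6.2]{Dil23b}. For (T5) see \cite[Lemma 5.18]{Kal18} and \cite[\S4.2]{Dil23b}, which treat embeddings. The reason is the same for all $\eta$. Admissible isomorphisms of maximal tori correspond under $\eta$. The terms $\epsilon,\Delta_I,\Delta_{II},\Delta_{IV}$ depend only on $G_\sco$ and on root values. The two remaining terms are values of the Langlands and Tate--Nakayama pairings, which are functorial in the torus.

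\subsection{Refined correspondences}
\begin{definition}\label{corr}
A \mathdef{correspondence} for a class of groups and twists assigns to each $G$, each Whittaker datum and each $x$ a bijection $(\varphi,\rho)\mapsto\pi(\varphi,\rho)$. Its source is the set of $\wh G$-classes of pairs with $\rho\in\Irr(\varphi,x)$, and its target is the tempered dual of $G_x(F)$. We require that
\[S\Theta_\varphi=\sum_{\rho\in\Irr(\varphi,1)}\dim(\rho)\,\Theta_{\pi(\varphi,\rho)}\]
be stable and independent of the Whittaker datum. For all $\varphi$, $x$, $\dot s$ and $\mathfrak z$ we require the \mathdef{endoscopic character identity}
\begin{equation}\label{eci}
e(G_x)\sum_{\rho\in\Irr(\varphi,x)}\tr\rho(\dot s)\,\Theta_{\pi(\varphi,\rho)}=\Tr(S\Theta_{\varphi_{\mathfrak z}}),
\end{equation}
where $e(G_x)$ is the Kottwitz sign.

For the class of groups with connected center, $S\Theta_{\varphi_{\mathfrak z}}$ is undefined when $Z(H_1)$ is disconnected. In that case we ask only that \eqref{eci} hold with $S\Theta_{\wt\varphi}|_{H_1}$ in its place, for \emph{some} embedding $H_1\subset\wt H_1$ with induced cokernel into a group with connected center and \emph{some} lift $\wt\varphi$ of $\varphi_{\mathfrak z}$. These may depend on all the data.
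\end{definition}

The identities assumed in \cite{Dil23b} are of this shape, with $\wt H_1$ a term of the projective system used there. The definition imposes no relation between different groups other than \eqref{eci}.

\begin{remark}\label{forms}
For a given correspondence we understand \eqref{eci} in the usual way: the two characters agree on all pairs of matching test functions. Testing on functions supported near a strongly regular element gives the \mathdef{pointwise} identity as written. This form of \eqref{eci} also implies
\begin{enumerate}
\item[(LI)] for each $G_x$ in the class, the irreducible characters of $G_x(F)$ are linearly independent on the strongly regular set.
\end{enumerate}
In characteristic zero (LI) is Harish-Chandra's theorem, and in general it is Corollary \ref{LIcor}. Our proofs use only the pointwise identities and (LI), and the identities we obtain are the pointwise ones.
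\end{remark}

Until the end of \S\ref{constr} we fix a correspondence for the pure twists of all groups with connected center.

\section{Stable characters and connected centers}\label{stable}
In this section all groups have connected center. Call a central morphism $\eta\colon G_1\to G_2$ \mathdef{compatible} if $S\Theta_{\eta^*\varphi}=S\Theta_\varphi\circ\eta$ for all $\varphi$. Composites of compatible morphisms are compatible. There is also a \mathdef{cancellation rule}: if $\alpha$ and $\eta\circ\alpha$ are compatible and $\alpha$ is surjective on $F$-points, then $\eta$ is compatible.

\subsection{Induced kernels}
\begin{lemma}\label{indker}
A central surjection with induced kernel is compatible. If $G\to C$ is a homomorphism to a torus and $a\in Z^1(W_F,\wh C)$, then $S\Theta_{a\varphi}=\chi_aS\Theta_\varphi$.
\end{lemma}

\begin{proof}
Let $p\colon G_0\to G$ be a $z$-extension. Apply \eqref{eci} with $\dot s$ and $x$ trivial and the $z$-pair $(G_0,a\cdot{}^Lp)$. By (T1) we get $S\Theta_{p^*(a\varphi)}=(\chi_aS\Theta_\varphi)\circ p$. Taking $a=1$ shows that $p$ is compatible, and the second assertion follows. If $G\to G'$ has induced kernel, then $G_0\to G'$ is also a $z$-extension, and we cancel $p$.
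\end{proof}

\begin{definition}\label{neutraldef}
A torus $T$ is \mathdef{neutral} if $G\times T\to G$ is compatible for every $G$ with connected center.
\end{definition}

For neutral $T$, Lemma \ref{indker} gives
\begin{equation}\label{neutraleq}
S\Theta^{G\times T}_{(\varphi,a)}=S\Theta^G_\varphi\otimes\chi_a.
\end{equation}
In particular the inclusion $G\to G\times T$ is compatible. Taking $G$ trivial gives $S\Theta^T_a=\chi_a$.

\begin{lemma}\label{neutral1}
Induced tori are neutral, and so are products of neutral tori. If $T_1\to T_2$ is a surjection with induced kernel, then $T_1$ is neutral if and only if $T_2$ is.
\end{lemma}

\begin{proof}
Combine Lemma \ref{indker} with composition and cancellation.
\end{proof}

\subsection{Norm maps}
The following result is the key step of the paper.

\begin{proposition}\label{norm}
Let $L/F$ be finite and separable, let $E/L$ be cyclic of prime degree $n$, and let $c\colon G\to R_L$ be a homomorphism. Let $G_E=G\times_{R_L}R_E$ be the pullback of the norm $N\colon R_E\to R_L$. Then $G_E\to G$ is compatible.
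\end{proposition}

We first describe the auxiliary group used in the proof. Let $\omega$ be a character of $L^\times$ with kernel $N(E^\times)$, also viewed as a character of $\Gal(E/L)$. Let $E^1$ be the torus $\ker N$. It is isomorphic to $R_E/R_L$, so it is neutral. Put $\wt J=(\Res_{L/F}\GL_n\times R_E)^2$ and
\[J=\{(h_1,u_1,h_2,u_2)\in\wt J:\ \det(h_1)N(u_1)=\det(h_2)N(u_2)\},\]
and let $d\colon J\to R_L$ be the common value. The substitution $u_i\mapsto h_iu_i$, for scalar $h_i$, shows that $d|_{Z(J)}$ is surjective with kernel $R_L^2\times(E^1)^2$. The factors $R_E$ are there to make this kernel a torus.

Let $A\subset J$ be the maximal torus in which both $h_i$ are diagonal. Let $U\subset J$ be the one in which both $h_i$ lie in a fixed copy of $R_E$. Then
\begin{equation}\label{tori}
A\cong R_L\times(R_L^{2n-2}\times R_E^2),\qquad U\cong R_E\times(R_E^2\times E^1).
\end{equation}
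On $A$ the map $d$ is the first projection, and on $U$ it is the norm of the first projection. The group of $F$-points of the Weyl group of $U$ is $\Omega=\Gal(E/L)^2$, acting on $(h_1,h_2)$.

By Shapiro's lemma we may describe dual objects over $L$, where the dual of $J$ is
\[\bigl(\GL_n(\C)\times(\C^\times)^n\bigr)^2\big/\{(z,z,z^{-1},z^{-1}):z\in\C^\times\}.\]
Index the coordinates by $\Gal(E/L)$, and let $r$ be the regular representation of this group by permutation matrices. Put
\[\phi(w)=(r(w),1,r(w),1)\rtimes w,\qquad s_0=(\omega(\sigma))_\sigma,\qquad s=(s_0,s_0,s_0^{-1},s_0^{-1}).\]
A cyclic permutation multiplies $s_0$ by a scalar, so $s\in S_\phi$. Its endoscopic group is $U$. We use the $L$-embedding $u\rtimes w\mapsto u\phi(w)$, for which $\phi$ comes from the trivial parameter of $U$.

For $(\gamma_1,\gamma_2)\in\Omega$, the element $(r(\gamma_1),1,r(\gamma_2),1)$ commutes with $\phi$ and multiplies $s$ by an element of $Z(\wh J)^\Gamma$. These elements induce the action of $\Omega$ on $\wh U$. So (T2) gives
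\begin{equation}\label{omega}
\Delta(\gamma y,h)=\Delta(y,h)\qquad(\gamma\in\Omega,\ y\in U(F),\ h\in J(F)).
\end{equation}

Since $r\cong\bigoplus_i\omega^i$, a conjugate of $\phi$ factors through ${}^LA$. Let $\chi$ be the corresponding character of $A(F)$. The torus $A$ is then the endoscopic group of an element $s'\in S_\phi^\circ$, conjugate to a regular element of the connected group $\wh A^\Gamma$. The principal series induced from $\chi$ is the restriction to $J(F)$ of
\[\tau=\tau_0\boxtimes1\boxtimes\tau_0\boxtimes1,\qquad\tau_0=1\times\omega\times\dots\times\omega^{n-1}.\]

\begin{lemma}\label{tau}
Let $J^+=\ker(\omega\circ d)\subset J(F)$. Then $\tau|_{J^+}=\bigoplus_{j\in I}\tau_j$, where the $\tau_j$ are irreducible and pairwise inequivalent on $J_\der(F)$. The group $\wt J(F)$ acts transitively on $I$, and $J(F)/J^+$ acts freely.
\end{lemma}

\begin{proof}
The unitary principal series $\tau_0$ of $\GL_n(L)$ is irreducible, and its self-twists are exactly the powers of $\omega\circ\det$. On $\ker(\omega\circ\det)$ it is therefore a sum of $n$ representations, permuted simply transitively by the quotient. By (R2) its commutant on $\SL_n(L)$ has dimension $n$, so the summands are irreducible and inequivalent there. Now use that $\omega\circ d=\omega(\det h_1)=\omega(\det h_2)$ on $J(F)$.
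\end{proof}

\begin{proof}[Proof of Proposition \ref{norm}]
By Lemma \ref{indker} and cancellation we may replace $G$ by a $z$-extension, so that $G_\der$ is simply connected. Form the fiber products
\[\bG=G\times_{R_L}J,\qquad\bM=G\times_{R_L}A,\qquad\bH=G\times_{R_L}U.\]
All three have connected center, and $\bM$ and $\bH$ are $z$-extensions of themselves. By \eqref{tori}, $\bM\to G$ has induced kernel and $\bH$ is the product of $G_E$ with a neutral torus. So it suffices to prove that the projection $\eta\colon\bH\to G$ is compatible. Fix a parameter $\varphi$ of $G$ and put $\Phi=S\Theta_{\eta^*\varphi}$.

Let $\bphi$ be the pullback of $(\varphi,\phi)$ along $\bG\subset G\times J$. The images of $(1,s')$ and $(1,s)$ in $S_{\bphi}$, again written $s'$ and $s$, have endoscopic groups $\bM$ and $\bH$. By (T1), (T2) and (T5), the transfer of a function $\Psi$ from either group is
\begin{equation}\label{partial}
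\Tr(\Psi)(g,h)=\sum_y\Delta(y,h)\Psi(g,y).
\end{equation}
Here $y$ runs over the elements of $A(F)$, respectively $U(F)$, related to $h$, and $\Delta$ is the factor for $J$. Write $\pi_\rho=\pi(\bphi,\rho)$ for $\rho\in\Irr(\bphi,1)$.

\emph{Step 1: the identity for $s'$.} By Lemma \ref{indker} the relevant stable character of $\bM$ is $(S\Theta_\varphi\otimes\chi)|_{\bM}$. Let $\Pi$ be the semisimple representation of $G(F)$ with character $S\Theta_\varphi$. Since $s'\in S_{\bphi}^\circ$, it follows from \eqref{eci}, \eqref{partial}, (T4) and (LI) that
\begin{equation}\label{packet}
\bigoplus_\rho\pi_\rho^{\oplus\dim\rho}\cong(\Pi\boxtimes\tau)|_{\bG(F)}.
\end{equation}

Let $G^+=\ker(\omega\circ c)=\eta(\bH(F))$, and let $\bG^+$ be its preimage in $\bG(F)$. Write $\Pi|_{G^+}=\bigoplus_\sigma\sigma^{\oplus m_\sigma}$, with the $\sigma$ irreducible and distinct. The group $\bG^+$ contains $J_\der(F)$ and surjects onto $G^+$. By Lemma \ref{tau}, the representations $\sigma\boxtimes\tau_j$ are therefore irreducible and pairwise inequivalent on $\bG^+$.

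The quotient $\bG(F)/\bG^+$ acts freely on $I$, so each $\pi_\rho$ is induced from any one of its $\bG^+$-constituents. Hence each $\sigma\boxtimes\tau_j$ occurs in exactly one $\pi_\rho$, with multiplicity one. Call the corresponding $\rho$ by the name $\rho_{\sigma,j}$. By \eqref{packet}, $\dim\rho_{\sigma,j}=m_\sigma$.

\emph{Step 2: the identity for $s$.} On $\bG^+$ it reads
\begin{equation}\label{sid}
\Tr(\Phi)(g,h)=\sum_{\sigma,j}a_{\sigma,j}\,\Theta_\sigma(g)\Theta_{\tau_j}(h),\qquad a_{\sigma,j}=\tr\rho_{\sigma,j}(s).
\end{equation}
(The groups $G^+,J^+,\bG^+$ are the images of $G_E(F),J_E(F),\bG_E(F)$, so (R3) applies to them.)

We claim that $|a_{\sigma,j}|=m_\sigma$. Each $\rho$ factors through the component group of $S_{\bphi}/Z(\wh\bG)^\Gamma$. This quotient lies in $S_1\times S_2$, where $S_1\subset\wh G_\ad$ and $S_2\subset\wh J_\ad$ are the centralizers of $\varphi$ and $\phi$, and it has the same Lie algebra. Its component group thus embeds in $\pi_0(S_1)\times\pi_0(S_2)$, with $s$ in the second factor. Now $S_2$ is the square of the centralizer of $r$ in $\PGL_n(\C)$. That centralizer maps to the abelian group of self-twists of $r$ with connected kernel. So $\pi_0(S_2)$ is abelian, and $\rho(s)$ is a scalar root of unity. This proves the claim.

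Conjugation by $k\in\wt J(F)$ is an automorphism of $\bG(F)$. By \eqref{partial} and (T3) it multiplies $\Tr(\Phi)$ by a scalar $\kappa(k)$ that depends only on $(J,U,s)$ and $k$. By (LI) the same holds for the virtual representation $\sum_\rho\tr\rho(s)\,\pi_\rho$, and hence for its restriction to $\bG^+$. As $\wt J(F)$ is transitive on $I$, the ratios $a_{\sigma,j}/a_{\sigma,j'}$ are independent of $G$, $c$, $\varphi$ and $\sigma$.

\emph{Step 3: comparison with a torus.} Apply Steps 1 and 2 to $G=R_L$, $c=\mathrm{id}$, $\varphi=1$. Then $\bG=J$ and $\bH=U$, and both stable characters equal $1$ because $R_L$ and $U$ are neutral. We obtain
\[t(h):=\sum_{y\in U(F)}\Delta(y,h)=\sum_jb_j\Theta_{\tau_j}(h)\quad(h\in J^+),\qquad|b_j|=1.\]
Returning to the general case, Step 2 gives $a_{\sigma,j}=\alpha_\sigma b_j$ with $|\alpha_\sigma|=m_\sigma$. So \eqref{sid} becomes
\[\Tr(\Phi)(g,h)=t(h)\sum_\sigma\alpha_\sigma\Theta_\sigma(g).\]

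\emph{Step 4: positivity.} Let $(g,h)\in\bH(F)\subset\bG^+$ be strongly regular in $\bG$. The elements of $U(F)$ related to $h$ form its $\Omega$-orbit. By \eqref{omega}, $t(h)=n^2\Delta(h,h)$, which is nonzero. Using \eqref{partial} and dividing by $t(h)$, we find
\[\frac1{n^2}\sum_{\gamma\in\Omega}\Phi(g,\gamma h)=\sum_\sigma\alpha_\sigma\Theta_{\sigma\circ\eta}(g,h).\]
The left side is a combination of irreducible characters of $\bH(F)$ with positive coefficients. By (LI) we get $\alpha_\sigma\ge0$, so $\alpha_\sigma=m_\sigma$. For the same reason every constituent of $\Phi$ is one of the $\sigma\circ\eta$. These are $\Omega$-invariant, so the left side is $\Phi$. Thus $\Phi=\sum_\sigma m_\sigma\Theta_{\sigma\circ\eta}=S\Theta_\varphi\circ\eta$.
\end{proof}

\subsection{Induced cokernels}
Let $P=\prod_iR_{L_i}$ be an induced torus, and let $K/F$ be a finite Galois extension containing the $L_i$. We write $P^{(K)}=\prod_iR_K\to P$ for the product of the norm maps.

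\begin{proposition}\label{indcoker}
An embedding $G\subset\wt G$ of groups with connected center is compatible if its cokernel is induced.
\end{proposition}

\begin{proof}
Let $P$ be the cokernel, and let $K$ as above split $Z(\wt G)$. The kernel of $Z(\wt G)\to P$ is the torus $Z(G)$, so this map is surjective on cocharacters. Since $X_*(P^{(K)})$ is free over $\Z[\Gal(K/F)]$, the norm map lifts to $\nu\colon P^{(K)}\to Z(\wt G)$. Then $(g,y)\mapsto(g\nu(y),y)$ is an isomorphism, which factors our embedding as
\[G\longrightarrow G\times P^{(K)}\xrightarrow{\ \sim\ }\wt G\times_PP^{(K)}\longrightarrow\wt G.\]
The first two maps are compatible by \eqref{neutraleq} and Lemma \ref{indker}. The groups $\Gal(K/L_i)$ are solvable, so the third is a composite of maps covered by Proposition \ref{norm}.
\end{proof}

\begin{corollary}\label{neutral2}
If $T_2$ is neutral and $T_1\subset T_2$ is a subtorus with induced quotient, then $T_1$ is neutral.
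\end{corollary}

\begin{proof}
Compose $G\times T_1\to G\times T_2\to G$.
\end{proof}

\section{Endoscopy}\label{endo}
From now on centers may be disconnected.

\subsection{Stable characters for all groups}
Any $G$ embeds in a group whose center is an induced torus: choose $Z(G)\subset P$ with $P$ induced, and take $G'=G\times^{Z(G)}P$.

\begin{construction}
For a parameter $\varphi$ of $G$, choose such a $G'$ and a lift $\varphi'$ of $\varphi$. Set $\Sigma_\varphi=S\Theta_{\varphi'}|_G$.
\end{construction}

\begin{lemma}\label{coherent}
The function $\Sigma_\varphi$ is stable and independent of the choices. We have $\Sigma_{\eta^*\varphi}=\Sigma_\varphi\circ\eta$ for every central morphism $\eta$. We have $\Sigma_{a\varphi}=\chi_a\Sigma_\varphi$ for every homomorphism $G\to C$ to a torus and $a\in Z^1(W_F,\wh C)$.
\end{lemma}

\begin{proof}
Stability is inherited from $G'$. Let $\eta\colon G_1\to G_2$ be central. Choose embeddings $G_i\subset G_i'$ as above, and lifts $\varphi_1'$ of $\eta^*\varphi$ and $\varphi_2'$ of $\varphi$. Then $G_1$ embeds in $G_3=G_1'\times_{G_{1,\ad}}G_2'$, and both projections of $G_3$ have induced kernel. The pullbacks of $\varphi_1'$ and $\varphi_2'$ to $G_3$ both lift $\eta^*\varphi$, so they differ by a cocycle in $\wh{G_3/G_1}$. Lemma \ref{indker} now gives $S\Theta_{\varphi_1'}|_{G_1}=S\Theta_{\varphi_2'}\circ\eta$. This proves independence (take $\eta=\mathrm{id}$) and the first formula.

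For the second, embed $C$ in an induced torus $P'$ and lift $a$ to $P'$. Compute $\Sigma_{a\varphi}$ from the embedding $G\to G'\times P'$, using \eqref{neutraleq}.
\end{proof}

For a twist $x$ and semisimple $\dot s\in S_\varphi^+$, define a function on $G_x(F)$ by
\[\Xi^x_\varphi(\dot s)=\Tr(\Sigma_{\varphi_{\mathfrak z}}).\]
Any two $z$-pairs are dominated by their fiber product over $H$, on which the $L$-embeddings differ by a central cocycle. By (T1) and Lemma \ref{coherent}, each summand is therefore independent of $\mathfrak z$ and of the lift $\gamma_1$. We also have
\begin{equation}\label{xi}
\Xi^x_{\eta^*\varphi}(\wh\eta\dot s)=\Xi^{\eta x}_\varphi(\dot s)\circ\eta,\qquad\Xi^x_{a\varphi}(\dot s)=\chi_a\,\Xi^x_\varphi(\dot s).
\end{equation}
The first formula follows from (T5) and Lemma \ref{coherent}. For the second, note that $\varphi$ and $a\varphi$ give the same endoscopic datum, and that related elements have the same image in $C(F)$.

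We want to identify $\Xi$ with the right side of the given identities \eqref{eci}. To this end put
\[G^\sharp=G_\sco\rtimes T_G,\qquad G^0=G_\sco\rtimes T_\ad.\]
The second group is Vinberg's enhancement of $G_\sco$. Its center is the induced torus $T_\sco$. There are exact sequences, functorial for central morphisms,
\begin{equation}\label{sharpseq}
1\to T_\sco\to G^\sharp\xrightarrow{p}G\to1,\qquad1\to G^\sharp\to G^0\times T_G\to T_\ad\to1.
\end{equation}
Here $p$ is multiplication, and the second sequence says that $G^\sharp=G^0\times_{T_\ad}T_G$.

\begin{lemma}\label{compare}
Suppose $T_G$ is neutral. Let $G\subset\wt G$ be an embedding with induced (possibly trivial) cokernel into a group with connected center. If $\wt\varphi$ lifts $\varphi$, then $S\Theta_{\wt\varphi}|_G=\Sigma_\varphi$.
\end{lemma}

\begin{proof}
Consider the maps
\[\wt G\xleftarrow{\ \wt p\ }\wt G^\sharp\longrightarrow G^0\times T_{\wt G}\xleftarrow{\ i\ }G^0\times T_G.\]
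They are compatible by Lemma \ref{indker} and Proposition \ref{indcoker}, and they commute with the natural maps from $G^\sharp$. Lift $\wt p^{\,*}\wt\varphi$ to a parameter $\psi$ of $G^0\times T_{\wt G}$. Then $S\Theta_{\wt\varphi}$, $S\Theta_\psi$ and $S\Theta_{i^*\psi}$ have the same pullback to $G^\sharp(F)$.

Since $G^0$ has induced center and $T_G$ is neutral, \eqref{neutraleq} and Lemma \ref{coherent} give $S\Theta_{i^*\psi}=\Sigma_{i^*\psi}$. The common pullback is therefore $\Sigma_{p^*\varphi}=\Sigma_\varphi\circ p$. Finally, $p$ is surjective on $F$-points.
\end{proof}

\subsection{Endoscopic tori}
Let $H$ be the endoscopic group of a pair $(\varphi,\dot s)$ for $G$. The torus $T_H$ is the twist of $T_G$ by a cocycle in the Weyl group of $G$, and it contains $Z(G)$.

\begin{lemma}\label{alcove}
The torus $T_H/Z(G)$ is the kernel of a surjection of induced tori.
\end{lemma}

\begin{proof}
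Identify $\wh{T_H}$ with a maximal torus $\wh T$ of $\wh G$. The resulting action of $\Gamma$ fixes $s$, and it preserves both the root system $R$ of $\wh G$ and the set $R_H^+$ of positive roots of $\wh H$. We have $X^*(T_H/Z(G))=\Z R^\vee$.

Put $V=X_*(\wh T_\ad)\otimes\mathbb R$. Write the image of $s$ in $\wh T_\ad$ as $\exp(2\pi iv_0+v_1)$ with $v_0,v_1\in V$, and let $v_2=\sum_{\alpha\in R_H^+}\alpha^\vee$. Each $\sigma\in\Gamma$ fixes $v_1$ and $v_2$, and $\sigma v_0-v_0\in X_*(\wh T_\ad)$. So the affine action $v\mapsto v_0+\sigma(v-v_0)$ permutes the affine roots $\alpha+m$, for $\alpha\in R$ and $m\in\Z$. It fixes the point $v_0+\epsilon v_1+\epsilon^2v_2$.

For small $\epsilon>0$ this point lies on no wall. Indeed, if $\alpha(v_0)\in\Z$ and $\alpha(v_1)=0$, then $\alpha$ is a root of $\wh H$ and $\alpha(v_2)\ne0$. Thus $\Gamma$ stabilizes an alcove and permutes the set $B$ of its simple affine roots. Sending an affine root to the coroot of its gradient gives an equivariant surjection $\Z[B]\to\Z R^\vee$. Its kernel has a basis consisting of one primitive relation with positive coefficients for each irreducible component of $R$. This basis is permuted by $\Gamma$, and the lemma follows by duality.
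\end{proof}

\begin{proposition}\label{given}
If $T_G$ is neutral, so is $T_{H_1}$ for every $z$-extension $H_1$ of $H$. If in addition $G$ has connected center, then for every pure twist $x$ the given correspondence satisfies
\begin{equation}\label{neweci}
e(G_x)\sum_{\rho\in\Irr(\varphi,x)}\tr\rho(\dot s)\,\Theta_{\pi(\varphi,\rho)}=\Xi^x_\varphi(\dot s).
\end{equation}
\end{proposition}

\begin{proof}
Twist the maximal tori of $G^0$ and $G^\sharp$ by the cocycle that defines $T_H$, and call the results $S^0$ and $S^\sharp$. The Weyl group acts trivially on central subgroups and on toral quotients. So \eqref{sharpseq}, for $G_\ad$ and for $G$, yields exact sequences
\begin{gather*}
1\to T_\sco\to S^0\to T_H/Z(G)\to1,\qquad1\to S^\sharp\to S^0\times T_G\to T_\ad\to1,\\
1\to T_\sco\to S^\sharp\to T_H\to1.
\end{gather*}
By Lemmas \ref{alcove} and \ref{neutral1} and Corollary \ref{neutral2}, the tori $T_H/Z(G)$, $S^0$, $S^\sharp$, $T_H$ and $T_{H_1}$ are neutral in turn. Lemma \ref{compare} then shows that the function transferred in \eqref{eci} is $\Sigma_{\varphi_{\mathfrak z}}$, whichever $\wt H_1$ is used.
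\end{proof}

\section{Construction of the rigid refined LLC}\label{constr}

\subsection{Model groups}
\begin{definition}
A \mathdef{model group} is a group $G$ with connected center such that $T_G$ is neutral and the connecting map $H^1(F,G_\ad)\to H^2(F,Z(G))$ is trivial.
\end{definition}

The last condition says that every inner twist of $G$ underlies a pure twist. The fiber product of two model groups over a common adjoint group is again a model group. Indeed, its center is the product of the two centers, and its maximal torus is neutral by Corollary \ref{neutral2}.

\begin{proposition}\label{model}
For each model group $G$ and each twist $x$, there is a unique bijection $(\varphi,\rho)\mapsto\pi(\varphi,\rho)$ satisfying \eqref{neweci}. These bijections satisfy \eqref{func} for central morphisms of model groups, and $\pi(a\varphi,\rho)\cong\pi(\varphi,\rho)\otimes\chi_a$.
\end{proposition}

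\begin{proof}
Choose a pure twist with the same inner twist as $x$, and view it as $Z$-rigid. Existence follows from Proposition \ref{given} and (T6).

Every component of $S_\varphi^+$ contains semisimple elements. So \eqref{neweci} determines each function $\Theta_{\pi(\varphi,\rho)}$, and by (LI) it determines $\pi(\varphi,\rho)$. This proves uniqueness and, by \eqref{xi}, the twisting formula. For $\eta\colon G_1\to G_2$ the Kottwitz signs agree, and \eqref{xi} gives
\[\sum_{\rho_2}\tr\rho_2(\dot s)\,\Theta_{\pi(\varphi,\rho_2)}\circ\eta=\sum_{\rho_1}\tr\rho_1(\wh\eta\dot s)\,\Theta_{\pi(\eta^*\varphi,\rho_1)}.\]
Comparing the coefficients of $\tr\rho_2$ and using (R2), (R3) and (LI), we obtain \eqref{func}.
\end{proof}

\subsection{Adapted embeddings}
\begin{definition}
An embedding $G\subset\wt G$ into a model group is \mathdef{adapted} to $\varphi$ if $S_{\wt\varphi}\to S_\varphi$ is surjective for one, equivalently every, lift $\wt\varphi$ of $\varphi$.
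\end{definition}

Put $C=\wt G/G$. For an adapted embedding, $S^+_{\wt\varphi}\to S^+_\varphi$ is surjective with kernel $\wh C^\Gamma$, and $\langle x,-\rangle$ is trivial on this kernel for every twist $x$ of $G$. We may therefore identify $\Irr(\wt\varphi,x)$ with $\Irr(\varphi,x)$.

The next lemma is a variant of the constructions in \cite[\S5.1]{Kal18} and \cite[\S\S3.1, 3.2]{Dil23b}.

\begin{lemma}\label{adapted}
Given finitely many parameters of $G$, there is an embedding adapted to all of them.
\end{lemma}

\begin{proof}
Embed $Z(G)$ in a torus $P_0$ with splitting field $K_0$. Choose a finite Galois extension $K_1\supset K_0$ of $F$ such that the order $m$ of $Z(G_\sco)$ divides $[K_1:K_0]$. Put $P=\Res_{K_1/F}P_{0,K_1}\supset P_0$. An $F$-rational character of $P$ restricts to a $K_1/F$-norm in $X^*(P_0)$, which is divisible by $m$. It is thus trivial on the image of $Z(G_\sco)$. Let $G'=G\times^{Z(G)}P$ and $C=G'/G$.

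Lift one of the parameters $\varphi$ to a parameter $\varphi'$ of $G'$. There is an exact sequence
\[S_{\varphi'}\to S_\varphi\to H^1(W_F,\wh C)=\Hom_{\mathrm{cts}}(C(F),\C^\times).\]
The first map is surjective on Lie algebras, so the second has finite image. The characters that arise, from all of our parameters, are therefore trivial on an open subgroup $C^+\subset C(F)$ of finite index.

Embed $C$ in an induced torus $Q$, and choose a compact open subgroup $V\subset Q(F)$ with $V\cap C(F)\subset C^+$. Subgroups of the finitely generated abelian group $Q(F)/V$ are closed in its profinite topology. Hence some open subgroup of finite index in $Q(F)$ meets $C(F)$ inside $C^+$. By local class field theory, that subgroup contains the image of $Q^{(K)}(F)$ for some $K$.

Put $\wt G=G'\times_QQ^{(K)}$ and embed $G$ by $g\mapsto(g,1)$. Then $(\wt G/G)(F)$ maps into $C^+$. By functoriality of the exact sequence, the pullback $\wt\varphi$ of $\varphi'$ has $S_{\wt\varphi}\to S_\varphi$ surjective.

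It remains to see that $\wt G$ is a model group. The torus $T_{G'}$ is an extension of $T_\ad$ by $P$, so it is induced. Thus $T_{\wt G}=\ker(T_{G'}\times Q^{(K)}\to Q)$ is neutral. The center of $\wt G$ is an extension of $P$ by an anisotropic torus. Its $F$-rational characters therefore come from $P$, and they are trivial on the image of $Z(G_\sco)$. By Tate--Nakayama duality the map $H^2(F,Z(G_\sco))\to H^2(F,Z(\wt G))$ is zero. The connecting map from $H^1(F,G_\ad)$ factors through it.
\end{proof}

\begin{construction}\label{def}
For any $G$, $x$, $\varphi$ and $\rho\in\Irr(\varphi,x)$, choose an adapted embedding $G\subset\wt G$ and a lift $\wt\varphi$. Set
\[\pi^{\mathrm{rig}}(\varphi,\rho)=\pi(\wt\varphi,\rho)|_{G_x(F)}.\]
\end{construction}

\begin{lemma}\label{irred}
For a fixed choice of $(\wt G,\wt\varphi)$, the representations $\pi^{\mathrm{rig}}(\varphi,\rho)$ are irreducible and pairwise inequivalent.
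\end{lemma}

\begin{proof}
Put $C=\wt G/G$. Every unitary character of $\wt G_x(F)/G_x(F)\subset C(F)$ has the form $\chi_a$ with $a\in Z^1(W_F,\wh C)$. Suppose $\pi(\wt\varphi,\rho)\otimes\chi_a\cong\pi(\wt\varphi,\rho')$. By Proposition \ref{model}, $a\wt\varphi=g\wt\varphi g^{-1}$ for some $g$ in the dual of $\wt G$. The image of $g$ in $\wh G$ lies in $S_\varphi$, so $g\in\wh C\cdot S_{\wt\varphi}$. Hence $a$ is a coboundary, $\chi_a=1$ and $\rho=\rho'$. Now apply (R2).
\end{proof}

\subsection{General functoriality}
\begin{lemma}\label{key}
Let $\eta\colon G\to G_2$ be a central morphism to a model group, and let $\varphi=\eta^*\varphi_2$. For any choice in Construction \ref{def} and any $\rho_2\in\Irr(\varphi_2,\eta x)$,
\[\pi(\varphi_2,\rho_2)\circ\eta\cong\bigoplus_{\rho\in\Irr(\varphi,x)}\pi^{\mathrm{rig}}(\varphi,\rho)^{\oplus[\rho\circ\wh\eta\,:\,\rho_2]}.\]
\end{lemma}

\begin{proof}
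The group $G$ embeds in the model group $G_3=\wt G\times_{G_\ad}G_2$. Let $p_1,p_2$ be the projections and put $\varphi_3=p_1^*\wt\varphi$. The embedding is adapted to $\varphi$, since $S_{\wt\varphi}\to S_\varphi$ factors through $S_{\varphi_3}$. By (R1), $p_2^*\varphi_2=a\varphi_3$ for a cocycle $a$ in $\wh{G_3/G}$. Proposition \ref{model} gives
\[\pi(\wt\varphi,\rho)\circ p_1\cong\pi(\varphi_3,\rho),\qquad\pi(\varphi_2,\rho_2)\circ p_2\cong\bigoplus_\rho\bigl(\pi(\varphi_3,\rho)\otimes\chi_a\bigr)^{\oplus[\rho\circ\wh\eta\,:\,\rho_2]}.\]
Restrict both formulas to $G_x(F)$, on which $\chi_a$ is trivial.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Taking $\eta$ in Lemma \ref{key} to be a second adapted embedding shows that $\pi^{\mathrm{rig}}$ is independent of the choices.

\emph{Bijectivity.} By (R2), every irreducible tempered representation of $G_x(F)$ occurs in the restriction of one from a model group. By Lemma \ref{key} it is some $\pi^{\mathrm{rig}}(\varphi,\rho)$. Next suppose $\pi^{\mathrm{rig}}(\varphi,\rho)\cong\pi^{\mathrm{rig}}(\varphi',\rho')$, and choose an embedding adapted to both parameters. By (R2) and Proposition \ref{model}, $\wt\varphi'$ is conjugate to a twist of $\wt\varphi$ by a cocycle in $\wh C$, where $C=\wt G/G$. So we may assume $\varphi'=\varphi$, and then $\rho'=\rho$ by Lemma \ref{irred}.

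\emph{Character identities.} A semisimple $\dot s\in S_\varphi^+$ lifts to a semisimple element of $S^+_{\wt\varphi}$. Restricting \eqref{neweci} from $\wt G_x(F)$ and using \eqref{xi} shows that $\pi^{\mathrm{rig}}$ satisfies \eqref{neweci}. For trivial $\dot s$ and $x$, this says that its stable characters are the $\Sigma_\varphi$. Hence \eqref{neweci} is exactly \eqref{eci} for $\pi^{\mathrm{rig}}$. When $Z(G)$ is induced, $\Sigma_\varphi=S\Theta_\varphi$ by construction.

\emph{Functoriality.} Given $\eta\colon G_1\to G_2$ and $\varphi$, apply Lemma \ref{key} to the composite of $\eta$ with an embedding of $G_2$ adapted to $\varphi$.

\emph{Uniqueness.} Multiplying \eqref{func} by $\dim\rho_2$ and summing shows that the stable characters of a functorial correspondence commute with pullback. Any correspondence as in (1) therefore has stable characters $\Sigma_\varphi$. It is then determined on model groups by Proposition \ref{model}, and on all groups by \eqref{func} for adapted embeddings. This proves (1).

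Finally, suppose $G$ has connected center and $T_G$ is neutral, as it is when $G$ is split. Both $\pi$ and $\pi^{\mathrm{rig}}$ satisfy \eqref{neweci}, so they agree by (LI). This is (2). Condition \eqref{prod} says that all tori are neutral, and it holds for any functorial correspondence. This gives (3).
\end{proof}

\section{Isocrystal comparison}\label{iso}

\subsection{Equivalence of the formulations}
An \mathdef{isocrystal correspondence} is defined as in Definition \ref{corr}, with two changes. The twist is a basic isocrystal $b$. The representation $\rho$ is an irreducible algebraic representation of $S_\varphi/(S_\varphi\cap\wh G_\der)^\circ$ on which $Z(\wh G)^\Gamma$ acts by the Kottwitz invariant of $b$. Restricting to $b\in H^1(F,G)$ gives a correspondence for pure twists.

Each $b$ determines a rigid twist $x$. By \cite[\S4]{Kal18} and \cite[\S6.2]{Dil23b}, the bijections and identities for $b$ are equivalent to those for $x$, with the same stable characters. This comparison does not use functoriality.

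\begin{corollary}
Consider the existence of a correspondence for
\textup{(a)} the pure twists, \textup{(b)} the isocrystal twists, or \textup{(c)} the rigid twists of all groups with connected center.
\begin{enumerate}
\item Each of these implies the existence of a functorial rigid correspondence, and of an isocrystal correspondence, for all groups, with pointwise character identities.
\item In characteristic zero, \textup{(a)}, \textup{(b)}, \textup{(c)} and the existence of a functorial rigid correspondence for all groups are equivalent.
\item A correspondence as in \textup{(c)} that satisfies \eqref{prod} is functorial. In particular it satisfies the functoriality conjecture of \cite[\S3.3]{Dil23b}.
\end{enumerate}
\end{corollary}

\begin{proof}
Both (b) and (c) imply (a). So (1) follows from Theorem \ref{main} and the comparison above. Conversely, the stable characters of a functorial rigid correspondence commute with restriction, so in characteristic zero it yields (a), (b) and (c). This gives (2).

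In (3) all tori are neutral. By Lemma \ref{compare} the given correspondence satisfies \eqref{neweci} for all rigid twists, so it equals $\pi^{\mathrm{rig}}$ by (LI).
\end{proof}

\subsection{Two relabelings}
We now prove Theorem \ref{sharp}. The restriction of a parameter to $\SL_2(\C)$ lifts uniquely to $\wh G_\sco$, so it has a component in each simple factor of $\wh G$. In both parts we alter some of these components by a rule $\beta_G$. The rule depends only on $\wh G_\der$ and on the action of $\varphi$ on it. It is an involution on conjugacy classes, and it leaves $\varphi|_{W_F}$ and $S_\varphi$ unchanged.

For semisimple $s\in S_\varphi$, the rule can also be applied inside $\wh H$, or equivalently inside $\wh H_1$. This gives a parameter $\beta_H\varphi$ of $G$, and $(\beta_H\varphi,s)$ has the same endoscopic datum as $(\varphi,s)$. Suppose that
\begin{equation}\label{relabel}
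(\beta_H\varphi,s)\text{ is $\wh G$-conjugate to }(\beta_G\varphi,s).
\end{equation}
Then $\pi'(\varphi,\rho)=\pi(\beta_G\varphi,\rho)$ satisfies the pure or isocrystal identity for $(\varphi,s)$, because that identity is the one for $\pi$ and $(\beta_H\varphi,s)$. For rigid twists one would need \eqref{relabel} for $\dot s$ in place of $s$, and this is what fails in the first example.

\begin{proof}[Proof of Theorem \ref{sharp}\textup{(1)}]
Let $V_m$ be the irreducible representation of $\SL_2(\C)$ of dimension $m$. Consider the homomorphisms
\[\psi_1=V_1\oplus V_{17},\qquad\psi_2=V_3\oplus V_{15}\]
from $\SL_2(\C)$ to $\SO_{18}(\C)$. Each is well defined up to conjugacy and has centralizer $\{\pm1\}$.

Call a simple factor $D$ of $\wh G$ \mathdef{special} if $D\cong\SO_{18}(\C)$, if $\varphi(W_F)$ centralizes $D$, and if the component of $\varphi$ in $D$ is conjugate to $\psi_1$ or $\psi_2$. A \mathdef{marked pair} consists of two special factors, one of each type, whose centers are the same subgroup of $\wh G$. Let $\beta_G$ exchange $\psi_1$ and $\psi_2$ in every factor that belongs to a marked pair. Among the special factors with a given center, either all or none are changed, so $\beta_G$ is an involution. The group $S_\varphi$ centralizes each special factor, so it is unchanged.

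We check \eqref{relabel}. Since $s$ centralizes the special factors, every marked pair of $\wh G$ is one of $\wh H$. Conversely, let $D,D'$ be a marked pair of $\wh H$. By the classification of closed subsystems, $D$ lies in a simple factor of $\wh G$ of type $\mathsf B$ or $\mathsf D$, with roots $\pm e_i\pm e_j$ for $i,j$ in a set $I$ of size $9$. Its central element acts by $-1$ on exactly those root spaces whose root has a single index in $I$. The same holds for $D'$ and a set $I'$.

The two central elements coincide, which leaves two cases. Either $D$ and $D'$ are simple factors of $\wh G$, or they lie in a common factor $Q$ of type $\mathsf D_{18}$. In the second case $D\cong\SO_{18}(\C)$ forces $Q$ to be a quotient of $\SO_{36}(\C)$, and the equality of centers forces $Q=\PSO_{36}(\C)$.

Both $s$ and $\varphi(W_F)$ centralize $DD'$, so they act on $Q$ through the center of $DD'$, which has order two. The element $g_Q\in Q$ that interchanges the two blocks commutes with this center, hence with $s$ and $\varphi(W_F)$. The product of the $g_Q$ over all such $Q$ conjugates $\beta_G\varphi$ to a representative of $\beta_H\varphi$. Thus \eqref{relabel} holds, and $\pi'$ is an isocrystal correspondence for all groups.

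We show that the stable characters of $\pi$ and of $\pi'$ cannot both belong to rigid correspondences. Take $G=\Spin_{36}$ split and $Z=\ker(G\to\SO_{36})$. Then $\wh G=\PSO_{36}(\C)$ and $\wh{G/Z}=\SO_{36}(\C)$. Let $x$ be a $Z$-rigid twist with $\langle x,-1\rangle=-1$. Let $\varphi$ be trivial on $W_F$ and equal to $V_1\oplus V_{17}\oplus V_3\oplus V_{15}$ on $\SL_2(\C)$. Then
\[S_\varphi^+=\{(\epsilon_1,\dots,\epsilon_4)\in\{\pm1\}^4:\epsilon_1\epsilon_2\epsilon_3\epsilon_4=1\},\]
and $\Irr(\varphi,x)$ consists of the four characters that are nontrivial on $-1$.

Put $s_1=(1,1,-1,-1)$. Let $X(\dot s)$ and $X'(\dot s)$ be the transfers to $G_x(F)$ of the stable characters of $\pi$ and $\pi'$. For $\dot s\ne\pm s_1$, the eigenspaces of $\dot s$ have dimensions $(36,0)$, $(4,32)$ or $(16,20)$. There is then no marked pair, and $X'(\dot s)=X(\dot s)$. For $\dot s=\pm s_1$ we have $\beta_H\varphi=g_Q\varphi g_Q^{-1}$, and $g_Q$ conjugates $\dot s$ to $-\dot s$. So (T2) gives $X'(\dot s)=-X(\dot s)$.

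Suppose both families satisfy \eqref{eci} for $x$, with irreducible characters $\Theta_\rho$ and $\Theta'_\rho$. Fourier inversion on $S_\varphi^+$ gives
\[\Theta'_\rho=\Theta_\rho-\frac12\sum_{\rho'\in\Irr(\varphi,x)}\rho(s_1)\rho'(s_1)\,\Theta_{\rho'}.\]
All four coefficients on the right are $\pm\frac12$. This contradicts the linear independence of characters.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}\textup{(2)}]
Let $[G]$ be the class of $X^*(T_G)\otimes\mathbb Q$ in the Grothendieck group of rational representations of $\Gamma$, taken modulo permutation representations. By Lemma \ref{alcove}, the groups $G$, $H$, $H_1$ and $\wt H_1$ in any identity \eqref{eci} have the same class. We may therefore relabel just the groups with $[G]\ne0$.

The regular and the subregular homomorphisms $\SL_2(\C)\to\mathsf E_8(\C)$ both have trivial centralizer. For $[G]\ne0$, let $\beta_G$ exchange these two types of component in each $\Gamma$-stable simple factor of $\wh G$ of type $\mathsf E_8$. A factor that is changed is centralized by $S_\varphi$ and by $\varphi(W_F)$. Also, $\mathsf E_8$ is not a proper closed subsystem of any irreducible root system. Hence $\beta_H\varphi=\beta_G\varphi$. The rule commutes with lifting parameters from $H_1$ to $\wt H_1$, so $\pi'$ is a correspondence. If $G$ is split of type $\mathsf E_8$ and $[T]\ne0$, then \eqref{prod} cannot hold for both $\pi$ and $\pi'$.

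It remains to find such a torus $T$. The tame quotient of $\Gamma$ has generators $\sigma,\tau$ with the relation $\sigma\tau\sigma^{-1}=\tau^q$, where $q$ is the order of the residue field. For $q\equiv3\pmod4$ it surjects onto $Q_8\times\Z/3$, where $Q_8$ is the quaternion group. Following Serre \cite[Exercise 13.4]{Ser77}, let $Q_8$ act on the rational Hamilton quaternions on the left, and $\Z/3$ on the right. This representation is irreducible over $\mathbb Q$. It occurs twice in the regular representation, and no nontrivial subgroup fixes a nonzero vector in it. Its multiplicity in every permutation representation is thus even, so its class is nonzero. Take $X^*(T)$ to be a stable lattice in it.
\end{proof}

\appendix
\section{Linear independence of characters}\label{app}
Here we justify (LI) in positive characteristic without assuming local integrability of characters. Groups in this appendix need not be quasi-split.

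Let $\mathcal G$ be the group of $F$-points of a connected reductive group, and let $\mathcal G^1$ be the subgroup generated by its compact subgroups. Let $\Lambda$ be the cocompact lattice in the center obtained by evaluating the central $F$-rational cocharacters at a uniformizer. Then $\mathcal G^1\times\Lambda$ has finite index in $\mathcal G$. For finite length representations of $\mathcal G/\Lambda$ put
\[\EP(\pi,\pi')=\sum_i(-1)^i\dim\operatorname{Ext}^i_{\mathcal G/\Lambda}(\pi,\pi'),\]
and extend this sesquilinearly to complex virtual representations. Let $\mathcal I$ be the span of the representations induced from proper parabolic subgroups. We use the following results, all valid in any characteristic.
\begin{enumerate}
\item[(A1)] Let $MN$ be a parabolic subgroup, let $m\in M$ be regular, and let $a\in Z(M)$ strictly contract $N$. Then $\Theta_\pi(a^km)=\Theta_{\pi_N}(a^km)$ for large $k$, where $\pi_N$ is the Jacquet module \cite{Cas77,MS12}.
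\item[(A2)] There is an Euler--Poincar\'e function $f_\pi\in C_c^\infty(\mathcal G/\Lambda)$ with $\tr\pi'(f_\pi)=\EP(\pi,\pi')$. Its orbital integral at a regular elliptic $\gamma$ is $\overline{\Theta_\pi(\gamma)}$. This is proved in \cite[\S III.4]{SS97} for compact center. In general one applies the same construction to the proper action of $\mathcal G/\Lambda$ on the reduced building. The orbital integral is a sum over the facets fixed by $\gamma$, and the Lefschetz formula of \cite{MS10} identifies this sum with the character.
\item[(A3)] A function with trace zero on all irreducible representations is a sum of commutators \cite{LH17}. In particular its regular orbital integrals vanish.
\item[(A4)] The radical of $\EP$ is $\mathcal I$. Indeed, the Ext groups of tempered representations of $\mathcal G$ are computed in terms of $R$-groups in \cite{OS13}. Passing to $\mathcal G/\Lambda$ removes a tensor factor $\bigwedge^\bullet\Hom(\Lambda,\C)$. So $\EP$ is Arthur's elliptic pairing of $R$-group characters, whose radical is spanned by the properly induced representations \cite[\S2]{Art93}. By the Langlands classification, tempered representations span everything modulo $\mathcal I$.
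\item[(A5)] An element of $\mathcal I$ whose proper Jacquet modules all vanish is zero \cite[\S5.5]{BDK86}.
\end{enumerate}

\begin{lemma}\label{LI}
Suppose that on every Levi subgroup of $\mathcal G$, including $\mathcal G$, the tempered characters vanish on each test function whose strongly regular orbital integrals vanish. Then the irreducible characters of $\mathcal G$ are linearly independent on the strongly regular set.
\end{lemma}

\begin{proof}
We use induction on the semisimple rank. Let $\pi$ be a complex virtual representation whose character function is zero. After separating central characters and twisting by an unramified character, we may assume that $\Lambda$ acts trivially. The right side of (A1) is a finite sum of exponentials in $k$, so it vanishes for $k=0$ as well. By induction, all proper Jacquet modules of $\pi$ are zero. By Frobenius reciprocity, $\EP(\pi,\mathcal I)=0$.

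Let $f\in C_c^\infty(\mathcal G)$ be the restriction of $f_\pi$ to one coset of $\mathcal G^1$. Fourier inversion on $\mathcal G/\mathcal G^1\Lambda$ and unramified twisting show that $f$ has trace zero on every properly induced representation of $\mathcal G$. By (A3), applied to the constant terms of $f$, its non-elliptic regular orbital integrals vanish. Its elliptic ones vanish by (A2).

By hypothesis, all tempered characters now vanish on $f$. Summing over the cosets modulo $\Lambda$ gives $\EP(\pi,\pi')=0$ for all tempered $\pi'$, and hence for all $\pi'$. So $\pi\in\mathcal I$ by (A4), and $\pi=0$ by (A5).
\end{proof}

\begin{corollary}\label{LIcor}
Consider a correspondence for the pure, isocrystal or rigid twists of all groups with connected center. If \eqref{eci} holds on all pairs of matching functions, then \textup{(LI)} holds.
\end{corollary}

\begin{proof}
A function $f$ with vanishing strongly regular orbital integrals matches the zero function on every endoscopic group. So the left side of \eqref{eci} vanishes on $f$ for all $\varphi$ and $\dot s$, and therefore so does every tempered character. A Levi subgroup of a group $G_x$ in the class is again in the class. Hence Lemma \ref{LI} applies.
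\end{proof}

\end{document}
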